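\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact error bands from matter density variations\\
in three-flavor long baseline neutrino oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effect of an uncertain density profile on long baseline oscillations is usually estimated at low perturbative order, or by trying selected profiles. We determine the exact range of $\nu_\mu\to\nu_e$ appearance over all profiles that have a given average and lie between two given envelopes. The result holds to all orders in the density variation and in the solar mass splitting, for any CP phase and either mass ordering. Around the first oscillation maximum of T2K, NOvA and DUNE, and for variations up to $\pm20\%$, energy-integrated rates and the neutrino--antineutrino asymmetry are extremal for three-layer profiles. The error band then follows from a scan over one parameter, and for symmetric profiles no scan is needed. At fixed energy, we also bound the number of layers of the extremal profiles beyond the third oscillation maximum and up to about 3000 km.
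\end{abstract}

\maketitle

\section{Introduction}

Accelerator searches for leptonic CP violation compare $\nu_\mu\to\nu_e$ and $\overline\nu_\mu\to\overline\nu_e$ rates at baselines $L=295$ km (T2K, Hyper-Kamiokande), 810 km (NOvA) and 1285 km (DUNE). Matter effects \cite{MSW} contribute to the difference between the two rates. They are normally computed with the density averaged along the beam, and the neglected variations belong to the error budget.

Fogli, Lettera and Lisi \cite{FLL}, using the method of \cite{LM}, evaluated this error at first order in the variations and with one dominant mass scale. It is then proportional to one cosine transform of the profile. Fourier and perturbative expansions that keep the solar splitting are given in \cite{OS,AJLOS}. Unitarized and Magnus expansions are given in \cite{AMS,IS,Bu}, and the second order of the two-level problem in \cite{ZP}. All these methods take a known profile as input. Unknown profiles have been studied numerically, through random samples \cite{JOSW,OW} or selected geophysical models \cite{HOS,KP,KMPP,KPKN}. The effects found at beam baselines are small, but a finite sample cannot show which allowed profile is the worst. To our knowledge, this question has not been answered beyond perturbation theory.

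In this work we answer it for the appearance channel of the full three-neutrino problem, in explicit energy windows. We prove that, around the first oscillation maximum, both edges of the error band are attained by a single slab of matter. This holds for event rates and for the asymmetry between neutrinos and antineutrinos. We also prove that any symmetric displacement of matter toward the midpoint changes these observables with a definite sign.

The optimization principle that we use is classical. It is the ``bathtub'' principle \cite{LL}, which underlies the two-valued extremal densities of Krein's strings \cite{Kr} and is akin to the bang-bang control of a spin \cite{BM}. Two-valued profiles are also familiar from parametric resonance \cite{Ak}. The new step is to control the shape of the exact three-flavor response function, uniformly in the unknown profile and in a form that survives integration over energy.

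\section{Notation and method}

We let $x\in[0,L]$ and $y=x-L/2$, and denote $d/dx$ by a prime. The evolution operator $T(x_2,x_1)$ is generated by
\begin{equation}
H(x)=\overline H+\delta V(x)\,\Pi\ ,\qquad \Pi=|e\rangle\langle e|\ ,
\end{equation}
where the potential $V=\sqrt2\,G_FN_e=\overline V+\delta V$ has average $\overline V$, which is included in $\overline H$.

A measurable profile is called \emph{admissible} if
\begin{equation}
N_-(x)\le N_e(x)\le N_+(x)\ ,\qquad \frac1L\int_0^L N_e\,dx=\overline N_e\ .
\label{class}
\end{equation}
The bounded envelopes $N_-<N_+$ represent the geophysical information, and $\overline N_e$ lies strictly between their averages. A \emph{layer} is an interval on which $N_e$ coincides with one envelope. A \emph{dense slab} equals $N_+$ on one interval $[x_1,x_2]$ and $N_-$ elsewhere. A \emph{light slab} is defined by exchanging the envelopes. Since the average fixes $x_2$ in terms of $x_1$, the slabs of each kind form a one-parameter family.

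We first recall a standard change of frame. Let
\begin{equation}
W(x)=\int_0^x\delta V\,dx'\ ,\qquad d\ge L\sup|\delta V|\ .
\end{equation}
Since $W(0)=W(L)=0$, we have $|W|\le d/2$ and $\int|W|\,dx\le dL/4$. The rotation $e^{iW\Pi}$ leaves $T=T(L,0)$ unchanged and turns the hamiltonian into $\overline H+Q(x)$, with
\begin{equation}
Q=(e^{iW}-1)|e\rangle\langle h|+{\rm h.c.}\ ,\qquad |h\rangle=(1-\Pi)\overline H|e\rangle\ .
\label{Q}
\end{equation}
Put $\overline T(x)=e^{-i\overline Hx}$ and $\eta=\|h\|\int|W|\,dx$. Since $\|Q\|\le\|h\|\,|W|$, applying Duhamel's formula once and twice gives
\begin{equation}
\|T-\overline T(L)\|\le\eta\ ,\qquad
\Big\|T-\overline T(L)+i\int_0^L\overline T(L-x)\,Q(x)\,\overline T(x)\,dx\Big\|\le\frac{\eta^2}{2}\ .
\label{Duh}
\end{equation}
The operator $T$ depends continuously on $W$ in the uniform norm. The admissible $W$ form a convex set, which is compact by the Arzel\`a--Ascoli theorem. Every continuous observable therefore fills a closed interval, which we call its \emph{band}.

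Next we introduce the exact response of $P=P(\nu_\mu\to\nu_e)=|A|^2$, where $A=\langle e|T|\mu\rangle$. Define
\begin{equation}
\psi(x)=T(x,0)|\mu\rangle\ ,\qquad \varphi(x)=\langle e|T(L,x)\ ,\qquad \gamma(x)=\varphi\,\Pi\,\psi\ .
\end{equation}
The complex function $\gamma$ traces a plane curve from $\gamma(0)=0$ to $\gamma(L)=A$. Under $V\to V+tv$ one has $dA/dt=-i\int\gamma v\,dx$, so that
\begin{equation}
\frac{dP}{dt}=\int_0^LK\,v\,dx\ ,\qquad K=2\,{\rm Im}(A^*\gamma)\ ,\qquad K(0)=K(L)=0\ .
\label{K}
\end{equation}
The kernel $K$ is evaluated on the actual profile, and no expansion has been made. Because $[\Pi,H]$ does not depend on $x$,
\begin{equation}
\gamma'=-i\,\varphi\,[\Pi,H]\,\psi\ ,\qquad \gamma''=-\varphi\,\big[[\Pi,H],H\big]\,\psi\ .
\label{der}
\end{equation}
In particular $\gamma'$ is Lipschitz continuous, and the second relation holds almost everywhere.

The shape of the kernel determines the extremal profiles. Let an observable $F$ be maximal at an admissible $N^*$, and let $K_F=\delta F/\delta N_e$ at that profile. Suppose that $K_F$ is continuous and takes each value only finitely many times. We can then choose $\lambda$ so that the profile
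\begin{equation}
N_\lambda=N_+\ \ {\rm where}\ K_F>\lambda\ ,\qquad N_\lambda=N_-\ \ {\rm elsewhere}\ ,
\label{bath}
\end{equation}
is admissible. The derivative of $F$ along the segment from $N^*$ to $N_\lambda$ cannot be positive, so
\begin{equation}
0\ge\int K_F\,(N_\lambda-N^*)\,dx=\int(K_F-\lambda)(N_\lambda-N^*)\,dx\ .
\end{equation}
The last integrand is nonnegative, and hence $N^*=N_\lambda$ almost everywhere. At a minimum the two envelopes are exchanged.

A kernel with a single peak thus yields a slab. This property alone would not be enough for event rates, because a sum of single-peaked functions may have several peaks. We therefore use the smaller set ${\cal K}$ of continuously differentiable functions such that
\begin{equation}
K'>0\ {\rm on}\ [0,\tfrac L3]\ ,\quad K'\ \hbox{is strictly decreasing on}\ [\tfrac L3,\tfrac{2L}3]\ ,\quad K'<0\ {\rm on}\ [\tfrac{2L}3,L]\ .
\label{cone}
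\end{equation}
Each member of ${\cal K}$ has a single peak. The set is preserved by sums and integrals with positive weights, and by the reflection $x\to L-x$.

\section{Results for three-neutrino oscillations}

We use the standard mixing parameters, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. As in \cite{DMP}, we rotate away $\theta_{23}$ and the phase $\delta$, and subtract a multiple of the identity. In the resulting basis $(e,2,t)$ one has, without approximation,
\begin{equation}
H=k\,|\hat3\rangle\langle\hat3|+E_2\,|2\rangle\langle2|+V(x)\,\Pi+b\,X_{\hat12}\ ,\qquad
|\mu\rangle=c_{23}|2\rangle+s_{23}e^{-i\delta}|t\rangle\ .
\label{H}
\end{equation}
Here $X_{\alpha\beta}=|\alpha\rangle\langle\beta|+|\beta\rangle\langle\alpha|$, the vectors are $|\hat1\rangle=c_{13}|e\rangle-s_{13}|t\rangle$ and $|\hat3\rangle=s_{13}|e\rangle+c_{13}|t\rangle$, and
\begin{equation}
k=\frac{\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}}{2E}\ ,\qquad
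b=\frac{\Delta m^2_{21}}{2E}\,s_{12}c_{12}\ ,\qquad
E_2=\frac{\Delta m^2_{21}}{2E}\cos2\theta_{12}\ .
\end{equation}
For antineutrinos $V$ and $\delta$ change sign. Complex conjugation shows that the probabilities are invariant under $(H,\delta)\to(-H,-\delta)$. We may therefore take $k>0$, provided that $V$, $b$, $E_2$ and $\delta$ are allowed either sign. With this convention $V>0$ for neutrinos in normal ordering and for antineutrinos in inverted ordering, and $V<0$ in the other two cases.

We leave $\delta$ arbitrary and assume
\begin{equation}
\sin2\theta_{13}\le0.3\ ,\qquad |b|\le0.1\,k\,s_{13}\ ,\qquad |E_2|\le|b|\ ,\qquad s_{23}^2\ge0.43\ ,
\label{par}
\end{equation}
with $\theta_{13}>0$ in the first octant. The best fits of \cite{NuFit} satisfy these conditions, since they give $\sin2\theta_{13}\simeq0.29$, $|b|/ks_{13}\simeq0.09$ and $|E_2/b|\simeq0.8$. With $a=ks_{13}c_{13}$, it follows that $|b|\le0.0152\,k$ and $|b|\le0.102\,a$.

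Let $H_0$ be the hamiltonian (\ref{H}) with $V=\overline V$ and $b=0$. Its eigenvectors in the $(e,t)$ plane are $|1\rangle=c|e\rangle-s|t\rangle$ and $|3\rangle=s|e\rangle+c|t\rangle$, where $s=\sin\bar\theta$ and $c=\cos\bar\theta$. The corresponding eigenvalues differ by $\overline k=E_3-E_1>0$, and
\begin{equation}
\overline k\sin2\bar\theta=2a\ ,\qquad \overline k\cos2\bar\theta=k\cos2\theta_{13}-\overline V\ .
\end{equation}
We write $S=\sin2\bar\theta$ and $\Phi=\overline kL$, so that the first oscillation maximum is at $\Phi\simeq\pi$. We also write $|\hat1\rangle=\tilde c|1\rangle+\tilde s|3\rangle$, with $\tilde s=\sin(\bar\theta-\theta_{13})$.

All admissible profiles are required to satisfy
\begin{equation}
|\overline V|\le\min(\Lambda/L,\ 0.6\,\overline k)\ ,\qquad |\delta V(x)|\le\min(0.15/L,\ 0.12\,\overline k)\ ,
\label{dom}
\end{equation}
so that we can take $d=0.15$. We consider two windows,
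\begin{equation}
{\rm I}:\ \ \Lambda=0.8\ ,\ \ \Phi\le4.5\ ;\qquad\qquad {\rm II}:\ \ \Lambda=2\ ,\ \ \Phi\le20\ .
\label{win}
\end{equation}
Their meaning for actual experiments is given at the end of this section.

If $\overline V\ge k\cos2\theta_{13}$, then $\overline k^2=\overline V^2-2k\overline V\cos2\theta_{13}+k^2<\overline V^2$, which contradicts Eq.~(\ref{dom}). Hence $\bar\theta<\pi/4$. On an interval $\Phi_1\le\Phi\le\Phi_2$, put $u=\min(0.6,\Lambda/\Phi_1)$. Then $|\overline V|\le u\overline k$ and $|\delta V|\le u\overline k/5$. From $k\le\overline k+|\overline V|$ and $\sin2(\bar\theta-\theta_{13})=\overline V\sin2\theta_{13}/\overline k$ we obtain
\begin{equation}
S\le0.3\,(1+u)\ ,\quad |\tilde s|\le0.151\,u\ ,\quad B\equiv|b|L\le0.0152\,(\Phi_2+\Lambda)\ ,\quad \ell\equiv Sd/2\ .
\label{basic}
\end{equation}

\medskip\noindent\emph{Bounds on the exact solution.}
The components of $\psi$ obey
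\begin{align}
i\psi_1'&=(E_1+c^2\delta V)\,\psi_1+sc\,\delta V\,\psi_3+b\tilde c\,\psi_2\ ,\nonumber\\
i\psi_3'&=(E_3+s^2\delta V)\,\psi_3+sc\,\delta V\,\psi_1+b\tilde s\,\psi_2\ ,\label{comp}\\
i\psi_2'&=E_2\,\psi_2+b\,(\tilde c\,\psi_1+\tilde s\,\psi_3)\ ,\nonumber
\end{align}
with $(\psi_1,\psi_3,\psi_2)=(-s\,s_{23}e^{-i\delta},\,c\,s_{23}e^{-i\delta},\,c_{23})$ at $x=0$. The components of $\varphi$ obey the same equations with $i\to-i$, and equal $(c,s,0)$ at $x=L$. Both vectors have unit norm, and the diagonal terms only change phases. Integrating the off-diagonal terms gives, for all $x$,
\begin{align}
|\psi_1|&\le p\equiv s\,s_{23}+\ell+B\ , & |\varphi_3|&\le q\equiv s+\ell+B|\tilde s|\ ,\nonumber\\
|\psi_2|&\le z\equiv c_{23}+B(p+|\tilde s|)\ , & |\varphi_2|&\le B\ .
\label{pqz}
\end{align}
In the same way, the projection of $\psi$ on the $(e,t)$ plane has norm at most $s_{23}+B$.

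Inserting these bounds into the equations for the two large components, we find
\begin{align}
\big|e^{iE_3x+is^2W}\psi_3-c\,s_{23}e^{-i\delta}\big|&\le\ell p+B|\tilde s|\ ,\nonumber\\
\big|e^{iE_1(L-x)-ic^2W}\varphi_1-c\big|&\le\ell q+B^2\ .
\end{align}
Define the constant phase $\omega=-i\,e^{-i\delta}e^{-i(E_1+E_3)L/2}$. Since $|W|\le d/2$, it follows that
\begin{equation}
\left|\frac{-i\,\varphi_1\psi_3}{c^2s_{23}\,\omega\,e^{-i\overline ky}}-1\right|\le\frac d2+g\ ,\qquad
g=\Big(1+\frac{\ell p+B|\tilde s|}{c\,s_{23}}\Big)\Big(1+\frac{\ell q+B^2}{c}\Big)-1\ .
\label{G}
\end{equation}

We now evaluate Eq.~(\ref{der}). Let $J_{\alpha\beta}=|\alpha\rangle\langle\beta|-|\beta\rangle\langle\alpha|$, and note that $J_{et}=J_{13}$. For real vectors, $[J_{\alpha\beta},H]=X_{\alpha,H\beta}-X_{\beta,H\alpha}$. This gives
\begin{align}
[\Pi,H]={}&a\,J_{13}+bc_{13}\,J_{e2}\ ,\label{c1}\\
\big[[\Pi,H],H\big]={}&a\overline k\,X_{13}-a\,\delta V\,X_{et}-2ab\,X_{\hat32}+bc_{13}(E_2-V)\,X_{e2}\nonumber\\
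&+b^2c_{13}\big(X_{e\hat1}-2c_{13}|2\rangle\langle2|\big)\ .\label{c2}
\end{align}
Between $\varphi$ and $\psi$, the leading operators $J_{13}$ and $X_{13}$ give $\varphi_1\psi_3\mp\varphi_3\psi_1$, with $|\varphi_3\psi_1|\le pq$. The second term of Eq.~(\ref{c1}) contributes at most $0.1\,a$.

For the remaining terms of Eq.~(\ref{c2}) we use
\begin{equation}
|\varphi X_{et}\psi|\le s_{23}+B\ ,\qquad |\varphi X_{\hat32}\psi|\le(q+|\tilde s|)z+B\ ,\qquad \|X_{e2}\|=1\ .
\end{equation}
The operator in the last bracket of Eq.~(\ref{c2}) has norm at most 2. Moreover $|V|\le1.2\,u\overline k$ and $|E_2|\le|b|\le0.051\,S\overline k$. The remaining terms therefore contribute at most $a\overline k\,r$, where
\begin{equation}
r=\frac u5\,(s_{23}+B)+0.12\,u+S\Big\{0.102\big[(q+|\tilde s|)z+B\big]+0.016\Big\}\ .
\label{r}
\end{equation}
Together with Eq.~(\ref{G}), these estimates yield
\begin{equation}
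\gamma'=ac^2s_{23}\,\omega\,e^{-i\overline ky}(1+\epsilon_1)\ ,\qquad
\gamma''=-i\overline k\,ac^2s_{23}\,\omega\,e^{-i\overline ky}(1+\epsilon_2)\ ,
\label{gg}
\end{equation}
where $|\epsilon_j(x)|\le\rho_j$ and
\begin{equation}
\rho_1=\frac d2+g+\frac{pq+0.1}{c^2s_{23}}\ ,\qquad \rho_2=\frac d2+g+\frac{pq+r}{c^2s_{23}}\ .
\label{rho}
\end{equation}

In window I we also need the phase of $A$. The amplitude generated by $H_0$ is $A_0=\omega\,aL\,s_{23}\,{\rm sinc}(\Phi/2)$, with ${\rm sinc}\,\xi=\sin\xi/\xi$. In the frame of Eq.~(\ref{Q}), the hamiltonian differs from $H_0$ by
\begin{equation}
a\big[(e^{iW}-1)|e\rangle\langle t|+{\rm h.c.}\big]+b\,e^{iW\Pi}X_{\hat12}\,e^{-iW\Pi}\ .
\end{equation}
The vector $\langle e|e^{-iH_0(L-x)}$ lies in the $(e,t)$ plane. Duhamel's formula then gives $|A-A_0|\le a(s_{23}+B)\,dL/4+Bz$, that is,
\begin{equation}
\Big|\frac A{A_0}-1\Big|\le\rho_0=\frac{(s_{23}+B)\,d/4+0.102\,z}{s_{23}\,{\rm sinc}(\Phi_2/2)}\ .
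\label{rho0}
\end{equation}

The three $\rho_j$ increase with $u$, $s$, $|\tilde s|$, $B$ and $c_{23}$, and decrease with $s_{23}$. It is therefore enough to evaluate them at the bounds (\ref{basic}), with $s_{23}=0.655$ and $c_{23}=0.755$. The values are listed in Table~\ref{tab}.

\begin{table}[t]
\caption{Values of Eqs.~(\ref{basic})--(\ref{rho0}) for $d=0.15$, $s_{23}=0.655$ and $c_{23}=0.755$. Each entry follows by substitution of the preceding ones and is rounded upward. The last four rows give the left sides of Eqs.~(\ref{Ca})--(\ref{Cd}) at the upper end of each interval. The last row is rounded downward.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & \multicolumn{3}{c}{Window I} & \multicolumn{2}{c}{Window II}\\
$\Phi$ & 0--2 & 2--3.5 & 3.5--4.5 & 0--7 & 7--20\\ \hline
$u$ & 0.600 & 0.400 & 0.229 & 0.600 & 0.286\\
$S$ & 0.480 & 0.420 & 0.369 & 0.480 & 0.386\\
$s$ & 0.248 & 0.216 & 0.188 & 0.248 & 0.197\\
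$|\tilde s|$ & 0.091 & 0.061 & 0.035 & 0.091 & 0.044\\
$B$ & 0.043 & 0.066 & 0.081 & 0.137 & 0.335\\
$\ell$ & 0.036 & 0.032 & 0.028 & 0.036 & 0.029\\
$p$ & 0.242 & 0.240 & 0.233 & 0.336 & 0.494\\
$q$ & 0.288 & 0.253 & 0.219 & 0.297 & 0.241\\
$z$ & 0.770 & 0.775 & 0.777 & 0.814 & 0.936\\
$g$ & 0.033 & 0.032 & 0.028 & 0.071 & 0.173\\
$r$ & 0.180 & 0.126 & 0.078 & 0.197 & 0.121\\ \hline
$\rho_0$ & 0.20 & 0.29 & 0.48 & & \\
$\rho_1$ & 0.39 & 0.37 & 0.35 & 0.48 & 0.60\\
$\rho_2$ & 0.52 & 0.41 & 0.31 & 0.63 & 0.63\\ \hline
Eq.~(\ref{Ca}), $<1$ & 0.43 & 0.31 & 0.22 & 0.63 & 0.76\\
Eq.~(\ref{Cb}), $<\pi$ & 1.61 & 2.43 & 3.11 & & \\
Eq.~(\ref{Cc}), $<\pi/2$ & 1.09 & 1.31 & 1.566 & & \\
Eq.~(\ref{Cd}), $>0$ & 0.005 & 0.013 & 0.004 & & \\
\end{tabular}
\end{ruledtabular}
\end{table}

\medskip\noindent\emph{Shape of the kernel.}
Suppose that $A\ne0$, and write $A=|A|\,\omega\,e^{i\beta}$. In window I, Eq.~(\ref{rho0}) guarantees that $A\neq0$ and $|\beta|\le\arcsin\rho_0$. With ${\cal N}=2|A|ac^2s_{23}>0$, Eqs.~(\ref{K}) and (\ref{gg}) give
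\begin{align}
K'&=-{\cal N}\,|1+\epsilon_1|\sin\vartheta\ ,\qquad \vartheta(x)=\overline ky+\beta-\arg(1+\epsilon_1)\ ,\label{K1}\\
K''&=-{\cal N}\,\overline k\,{\rm Re}\big[e^{-i(\overline ky+\beta)}(1+\epsilon_2)\big]\ .\label{K2}
\end{align}
We draw four consequences.

First, $\vartheta'=-{\rm Im}(\gamma''/\gamma')=\overline k\,{\rm Re}[(1+\epsilon_2)/(1+\epsilon_1)]$. This is positive if $\arcsin\rho_1+\arcsin\rho_2<\pi/2$, that is, if
\begin{equation}
\rho_1^2+\rho_2^2<1\ .
\label{Ca}
\end{equation}
The tangent to the curve $\gamma$ then always turns in the same sense. The total increase of $\vartheta$ is at most $\Phi+2\arcsin\rho_1$, which is less than $\Phi+1.3$ in both windows. Hence $K'$ has at most $\lfloor(\Phi+1.3)/\pi\rfloor+1$ zeros.

Second, $|\vartheta|<\pi$ on the whole baseline if
\begin{equation}
\Phi/2+\arcsin\rho_0+\arcsin\rho_1<\pi\ .
\label{Cb}
\end{equation}
In this case $K'$ has exactly one zero, since $K(0)=K(L)$. It is positive before this zero and negative after it.

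Third, Eq.~(\ref{K2}) shows that $K''<0$ for $|y|\le L/6$ if
\begin{equation}
\Phi/6+\arcsin\rho_0+\arcsin\rho_2<\pi/2\ .
\label{Cc}
\end{equation}

Fourth, we locate the zero of $K'$. The boundary values $K(0)=K(L)=0$ imply
\begin{equation}
K'(x)=\int_0^x\frac\xi L\,K''(\xi)\,d\xi-\int_x^L\Big(1-\frac\xi L\Big)K''(\xi)\,d\xi\ .
\end{equation}
At $y=\pm L/6$ the absolute values of the weights integrate to $5L/18$. We integrate the term of Eq.~(\ref{K2}) without $\epsilon_2$ exactly, and bound the rest. At these two points,
\begin{equation}
\mp\frac{K'}{\cal N}\ge\cos\beta\,\sin\frac\Phi6-|\sin\beta|\,\Big|\cos\frac\Phi6-{\rm sinc}\,\frac\Phi2\Big|-\frac5{18}\,\rho_2\Phi\ .
\end{equation}
For $\Phi\le4.5$, the alternating Taylor bounds give $0\le\cos(\Phi/6)-{\rm sinc}(\Phi/2)\le\Phi^2/36-\Phi^4/2400$. The zero of $K'$ therefore lies inside the middle third if
\begin{equation}
\sqrt{1-\rho_0^2}\;\frac{\sin(\Phi/6)}\Phi-\rho_0\Big(\frac\Phi{36}-\frac{\Phi^3}{2400}\Big)-\frac5{18}\,\rho_2>0\ .
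\label{Cd}
\end{equation}

At fixed $\rho_j$, each condition is most restrictive at the upper end of an interval of $\Phi$. Table~\ref{tab} shows that Eq.~(\ref{Ca}) holds in both windows, and that Eqs.~(\ref{Cb})--(\ref{Cd}) hold in window I. We have thus proved that
\begin{equation}
K\in{\cal K}\quad\hbox{for every admissible profile, every $\delta$, and every energy in window I.}
\label{main}
\end{equation}

\medskip\noindent\emph{The error band.}
Consider neutrino and antineutrino rates
\begin{equation}
R_j=\int dE\,n_j(E)\,P(\nu_\mu\to\nu_e)\ ,\qquad
\overline R_j=\int dE\,\overline n_j(E)\,P(\overline\nu_\mu\to\overline\nu_e)\ .
\end{equation}
The weights represent flux, cross section and detector response. They may be any nonzero, nonnegative, integrable functions supported in window I of the respective channel.

Let $F$ be a continuously differentiable function of finitely many such rates, with $\partial F/\partial R_j>0$ and $\partial F/\partial\overline R_j<0$ for each rate on which it depends. Examples are $R$, $-\overline R$, and the asymmetry $(R-\overline R)/(R+\overline R)$.

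The potentials of neutrinos and antineutrinos have opposite signs. In normal ordering, $K_F$ is therefore a combination of the kernels (\ref{main}) with positive weights, so that $K_F\in{\cal K}$. In inverted ordering, $-K_F\in{\cal K}$. The sets on which a member of ${\cal K}$ exceeds a given level are intervals. Equation (\ref{bath}) then gives, in normal ordering,
\begin{equation}
\boxed{\ \max_{\rm admissible}F=\max_{\rm dense\ slabs}F\ ,\qquad \min_{\rm admissible}F=\min_{\rm light\ slabs}F\ }
\label{band}
\end{equation}
and no other profiles attain the extrema. In inverted ordering, dense and light slabs are exchanged.

Equation (\ref{band}) is our recipe, and it has no remainder. One slides a slab along the baseline and records the largest or smallest value of $F$. For constant envelopes, each evaluation requires only a product of three constant-density evolution operators per energy. If $\overline N_e$ is also uncertain, it is scanned as a second parameter.

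The same argument compares individual profiles. Let $N_1$ and $N_0$ be admissible, and let their difference be symmetric about the midpoint. Suppose that
\begin{equation}
D(y)\equiv\int_{L/2-y}^{L/2+y}(N_1-N_0)\,dx\ge0\qquad(0\le y\le L/2)\ ,
\label{D}
\end{equation}
so that $N_1$ has more matter near the midpoint. Average $K_F$ over the segment from $N_0$ to $N_1$ and over the reflection $y\to-y$, and call the result $K_s(y)$. In normal ordering $K_s$ is a symmetric member of ${\cal K}$, so $K_s'<0$ for $y>0$. Since $D(0)=D(L/2)=0$, integration by parts gives
\begin{equation}
F[N_1]-F[N_0]=-\int_0^{L/2}K_s'(y)\,D(y)\,dy\ge0\ .
\label{order}
\end{equation}
Equality holds only if $N_1=N_0$ almost everywhere. The sign is reversed in inverted ordering.

Two conclusions follow. If the envelopes and the profiles are symmetric, the band edges are given by the two \emph{centered} slabs, for all weights and all values of $\delta$. If a nonconstant symmetric profile satisfies Eq.~(\ref{dom}) and does not increase away from the midpoint, the error of the average-density approximation has a fixed sign. In normal ordering this approximation underestimates $R$ and overestimates $\overline R$, and in inverted ordering it does the opposite.

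In window II we consider $P$ at a fixed energy. By Rolle's theorem and the count following Eq.~(\ref{Ca}), $K$ takes each value at most $\lfloor(\Phi+1.3)/\pi\rfloor+2$ times. Equation (\ref{bath}) then shows that the maximum of $P$ is attained by a profile that follows the envelopes in
\begin{equation}
n\le\Big\lfloor\frac{\Phi+1.3}\pi\Big\rfloor+3
\label{layers}
\end{equation}
layers. The same holds for the minimum, unless the minimum is zero. By Eq.~(\ref{Duh}), a zero minimum is excluded whenever the three-flavor probability at average density exceeds $(\|h\|\,dL/4)^2$.

\medskip\noindent\emph{Range and size of the effect.}
Take $2Ek=2.5\times10^{-3}$ eV$^2$, $\sin2\theta_{13}=0.294$ and an electron fraction of $1/2$. With average densities of 2.6, 2.84 and 2.845 g/cm$^3$ for T2K, NOvA and DUNE, one has $|\overline V|L\simeq0.15$, 0.44 and 0.71. For both signs of $V$, window I then contains
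\begin{equation}
0.43\hbox{--}4.8\ {\rm GeV\ (T2K)}\ ,\qquad 1.3\hbox{--}4.4\ {\rm GeV\ (NOvA)}\ ,\qquad 2.2\hbox{--}4.4\ {\rm GeV\ (DUNE)}\ .
\end{equation}
These ranges include the three flux peaks, and in all of them Eq.~(\ref{dom}) allows variations of $\pm20\%$. For T2K below 1.3 GeV, it allows any density between zero and twice the average. Window II extends down to 0.43 GeV for DUNE. At $L=3000$ km and 3.3 g/cm$^3$, it covers 1.1--3.8 GeV with variations of $\pm7\%$.

For $b=0$ and $\delta V=0$, the kernel (\ref{K}) reduces to
\begin{equation}
K=s_{23}^2\,S^2\cos2\bar\theta\,\sin\frac\Phi2\,\Big(\cos\overline ky-\cos\frac\Phi2\Big)\ .
\label{K0}
\end{equation}
Its integral against $\delta V$ is the appearance correction of \cite{FLL}. For constant envelopes $\overline V\pm\Delta$, the centered slab has length $L/2$ and cosine transform $(4\Delta/\overline k)\sin(\Phi/4)\,[1-\cos(\Phi/4)]$. For $\pm10\%$ variations at the first DUNE maximum, this gives the first-order estimate $|\delta P|\sim10^{-3}$.

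That same three-layer shape was used by Kelly and Parke as an illustrative model \cite{KP}. Equation (\ref{order}) shows that, in window I, it is the exact worst case among all symmetric profiles within its density limits.

Some upper limit on $\Phi$ is necessary for Eq.~(\ref{band}). At $\Phi=3\pi$, the kernel (\ref{K0}) and Eq.~(\ref{bath}) give five layers, with boundaries at $|\overline ky|=5\pi/8$ and $11\pi/8$. This first-order optimum is unique, so three layers cannot suffice there when $b$ and $\Delta$ are small. The bound (\ref{layers}) allows six.

For $b\ne0$ the kernel is in general not symmetric, in line with the T violation induced by asymmetric matter \cite{AHLO}. This is why the slab position must be scanned in Eq.~(\ref{band}). Since $H$ is real and symmetric, $\nu_e\to\nu_\mu$ is obtained from $\nu_\mu\to\nu_e$ by reflecting the profile and reversing $\delta$. All the above results therefore hold for that channel as well.

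\section{Results for four-neutrino oscillations}

The two-doublet scheme treated in \cite{FLL} reduces to oscillations between $\nu_\mu$ and a combination $\nu_+$ of $\nu_\tau$ and a sterile state. Up to a multiple of the identity, its hamiltonian is the $(e,t)$ block of Eq.~(\ref{H}) with $(e,t)\to(+,\mu)$. The angle $\theta_{13}$ is replaced by the atmospheric angle, and $V$ is proportional to the neutron density. The mixing is large, so the estimates of the previous section do not apply, and we do not determine the extremal profiles. Equation (\ref{Duh}) does, however, provide a recipe with a guaranteed error for any profile and energy.

With $C=\cos2\bar\theta$, the traceless average hamiltonian gives
\begin{equation}
\overline T(x)=\cos\frac{\overline kx}2-i\,(S\sigma_1-C\sigma_3)\sin\frac{\overline kx}2\ ,
\end{equation}
where $\sigma_j$ are the Pauli matrices, and $\|h\|=S\overline k/2$. The products that enter Eq.~(\ref{Duh}) are
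\begin{align}
\overline T_{++}(L-x)\,\overline T_{\mu\mu}(x)-\overline T_{+\mu}(L-x)\,\overline T_{+\mu}(x)&=\cos\overline ky-iC\sin\overline ky\equiv Y_-\ ,\\
\overline T_{++}(L-x)\,\overline T_{\mu\mu}(x)+\overline T_{+\mu}(L-x)\,\overline T_{+\mu}(x)&=Y_--S^2\Big(\cos\overline ky-\cos\frac\Phi2\Big)\equiv Y_+\ .
\end{align}
It follows that
\begin{equation}
\left|\sqrt{1-P_{\mu\mu}}-S\,\Big|\sin\frac\Phi2+\frac Z2\Big|\,\right|\le\frac{S^2\overline k^2}8\Big(\int_0^L|W|\,dx\Big)^2\ ,
\label{four}
\end{equation}
where
\begin{equation}
Z=\overline k\int_0^L\big[\,i\,Y_-\sin W-Y_+(1-\cos W)\big]\,dx\ .
\end{equation}
At first order in $W$, integration by parts gives ${\rm Re}\,Z=C\int\delta V\cos\overline ky\,dx$, and the replacement rule of \cite{FLL} is recovered. Equation (\ref{four}) is not a complete second-order formula. Its purpose is to bound everything that is left out.

\section{Summary}

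We have replaced the first-order, single-scale estimate of density variation effects by an exact statement about three-flavor appearance. In window I of Eq.~(\ref{win}), the response kernel of every admissible profile has one peak, located in the middle third of the baseline, and is concave on that third. This shape survives integration over energy and the combination of neutrino and antineutrino data.

The error band of the rates and of their asymmetry is therefore traced by a single slab [Eq.~(\ref{band})], and symmetric displacements of matter act with a known sign [Eq.~(\ref{order})]. At lower energies and longer baselines, the extremal profiles at fixed energy have a bounded number of layers [Eq.~(\ref{layers})]. The exact band edges remain open near the matter resonance and in the disappearance channel, where the nonsharp bounds (\ref{Duh}) still apply.

\end{document}
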